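\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=2.65cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,mathrsfs}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newcommand{\dd}{\,\mathrm d}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\MM}{\mathscr M}
\newcommand{\LL}{\mathscr L}
\newcommand{\UU}{\mathscr U}
\newcommand{\tr}{\mathsf T}
\newcommand{\bmu}{\boldsymbol\mu}
\newcommand{\vc}{\mathbf c}
\newcommand{\ve}{\mathbf e}
\newcommand{\vf}{\mathbf f}
\newcommand{\vg}{\mathbf g}
\newcommand{\vh}{\mathbf h}
\newcommand{\vu}{\mathbf u}
\newcommand{\vv}{\mathbf v}
\newcommand{\vF}{\mathbf F}
\newcommand{\vG}{\mathbf G}
\DeclareMathOperator{\VdM}{VdM}
\DeclareMathOperator{\supp}{supp}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
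\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Positive bidiagonal factorizations and Nikishin systems]
{Positive Bidiagonal Factorizations and\\ Mixed-Type Nikishin Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a semi-infinite matrix with \(p\) subdiagonals and \(q\)
superdiagonals has a positive bidiagonal factorization if and only if it is
the step-line recurrence matrix of a \(q\times p\) Nikishin system of mixed
type. The systems are generated on alternating half-lines and may carry
explicit terms at the origin and at infinity. The numbers \(p\) and \(q\) are
arbitrary, and the factors need not be bounded, periodic, or convergent. For
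\(p=q=1\) this is the theorem of Stieltjes. In general it turns the spectral
Favard theorem for banded matrices into an equivalence, and it shows that the
matrix of measures can always be taken of rank one away from the origin.

The main step extends L\"owner's theorem to any number of functions: on an
infinite subset of the half-line, the sequence
\(f_0,\ldots,f_{d-1},xf_0,\ldots,xf_{d-1},\ldots\) is totally positive exactly
when \((f_0,\ldots,f_{d-1})\) is a Nikishin vector times a positive function.
It follows that positivity of the factors survives arbitrary positive scalar
perturbations of the Nikishin system, and that every higher-order three-term
recurrence with positive coefficients comes from a Nikishin system.
\end{abstract}

\keywords{mixed-type multiple orthogonal polynomials; Nikishin systems;
positive bidiagonal factorization; total positivity; Stieltjes moment problem;
Favard theorem; L\"owner's theorem; Christoffel transformations}
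\subjclass[2020]{Primary 42C05; Secondary 15B48, 44A60, 30E05, 41A21, 47B36}
\maketitle
\tableofcontents

\section{Introduction}

A theorem of Stieltjes~\cite{Stieltjes} recognizes the measures on the
half-line from their recurrence coefficients. A monic Jacobi matrix is the
product of a lower and an upper bidiagonal matrix with positive entries exactly
when it is the recurrence matrix of a positive measure on \([0,\infty)\) with
infinite support.

Mixed-type multiple orthogonality replaces the measure by a \(q\times p\)
matrix of measures, and the Jacobi matrix by a matrix \(T\) with \(p\)
subdiagonals and \(q\) superdiagonals. The counterpart of Stieltjes's condition
is a \emph{positive bidiagonal factorization} (PBF),
\begin{equation}\label{eq:PBF}
T=L_1\cdots L_p\,U_q\cdots U_1 .
\end{equation}
Here each \(L_k\) is lower bidiagonal with unit diagonal and positive
subdiagonal, and each \(U_b\) is upper bidiagonal with positive diagonal and
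unit superdiagonal. The unit entries are only a normalization, reached by a
diagonal similarity and a rescaling of the factors. The question answered in
this paper is which matrices of measures correspond to \eqref{eq:PBF}.

The general results available so far go in one direction and give entrywise
positivity. Aptekarev, Kalyagin, and Van Iseghem~\cite{AKVI} obtained positive
orthogonality measures for \(q=1\); in the language of branched continued
fractions this case is treated by P\'etr\'eolle, Sokal, and Zhu~\cite{PSZ}. For
all \(p\) and \(q\), the spectral Favard theorem of Branquinho,
Foulqui\'e-Moreno, and Ma\~nas~\cite{BFM2023,BFMUnbounded} produces a matrix
whose entries are positive measures. A matrix of positive measures, however,
need not have a recurrence matrix at all, and positivity of the factors has
been decided family by family. In~\cite{ManasHyper}, which is our starting
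point, Ma\~nas computes the factors for two hypergeometric matrices of weights
of rank one and leaves their positivity as a further problem. He has since
determined the positivity regions of the Jacobi family~\cite{ManasMarkov}, and
has found a density of rank one for Toeplitz matrices~\cite{ManasBTP}.

On the analytic side, a central class of multiple orthogonality is that of
Nikishin systems~\cite{Nikishin}, which are built from iterated Cauchy
transforms. Fidalgo and L\'opez Lagomasino proved that they are perfect, also
in the mixed case~\cite{FL1,FL2}. Links with \eqref{eq:PBF} are known for
\(q=1\), where a PBF is equivalent to a recurrence
\(zQ_n=Q_{n+1}+a_{n-p}Q_{n-p}\) with \(a_n>0\). Nikishin systems on star-like
sets have positive coefficients \(a_n\)~\cite{LopezMina}. In the converse
direction, Aptekarev, Kalyagin, and Saff~\cite{AKS} found a formal Nikishin
hierarchy when \(\sum|a_n-a|<\infty\). Delvaux and L\'opez
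Garc\'ia~\cite{DelvauxLopez} obtained a true Nikishin system when the \(a_n\)
are periodic and satisfy an ordering condition, and this is the closest
antecedent of our theorem. Full recurrences with constant coefficients are
studied in~\cite{BGL}.

We show that the two classes coincide. A banded matrix has a PBF if and only if
it is the recurrence matrix of
\[
\mathrm d\bmu(x)=\vv(x)\,\vu(x)^{\tr}\dd\sigma(x),\qquad x>0,
\]
completed by an admissible mass at the origin, where \(\sigma\) is an arbitrary
positive measure with infinite support and \(\vv\), \(\vu\) are two unrelated
Nikishin vectors of lengths \(q\) and \(p\). The only further requirement is
that the moments be finite. This is Theorem~\ref{thm:main}. All terms at the
origin and at infinity are described by free nonnegative parameters and
constant totally nonnegative matrices. In particular the rank-one form, which
is an assumption in~\cite{ManasHyper}, is a consequence of positivity.

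The analytic part of the proof is Theorem~\ref{thm:Loewner}. Nikishin systems
are known to generate Chebyshev systems; we prove that total positivity of the
sequence \(f_0,\ldots,f_{d-1},xf_0,\ldots\) on an infinite set conversely forces
the whole Nikishin hierarchy, with no regularity assumed. For \(d=2\) this is a
form of L\"owner's theorem~\cite{Loewner}.

Several ingredients have antecedents. Wigner and von Neumann~\cite{WvN}
approached L\"owner's theorem by removing one interpolation node at a time. Our
version of this step for \(d\) functions uses periodic bidiagonal matrices of
the kind studied by Lam and Pylyavskyy~\cite{LP}. The observation that the end
values of eigenvectors form a totally positive array is due to
Gladwell~\cite{Gladwell} for the finite pentadiagonal model of a beam. Other
sources are named where they are used.

Section~\ref{sec:moments} passes from a PBF to a totally positive moment matrix
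and to its approximations of finite rank. Section~\ref{sec:vectors}
characterizes the totally positive vectors of weights, and
Section~\ref{sec:main} proves the main theorem. Section~\ref{sec:applications}
applies it to perturbations of the measure, to the systems with a power vector
considered in~\cite{ManasHyper}, and to higher-order three-term recurrences.

\subsection{Total positivity and notation}

Rows and columns are numbered from zero, vectors are columns, and
\(\ve_0,\ve_1,\ldots\) are the coordinate vectors. We write
\(\R_+=(0,\infty)\), and \(|\vc|\) for the sum of the entries of a nonnegative
vector. For \(X=\{x_1<\cdots<x_n\}\), put \(\VdM(X)=\prod_{a<b}(x_b-x_a)\).

Let \(A\) be a matrix or kernel whose rows and columns are indexed by linearly
ordered sets. Its minor on the rows \(I\) and columns \(Y\), both in increasing
order, is \(A[I,Y]\); an empty minor equals one. We call \(A\) \emph{totally
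nonnegative} (TN) if all minors are nonnegative, and \emph{totally positive}
(TP) if all are positive. Four classical facts are used; see~\cite{Pinkus}.
\begin{enumerate}[label=\textnormal{(T\arabic*)}]
\item\label{T:Fekete} (Fekete) A finite matrix is TP if its minors on
consecutive rows and consecutive columns are positive.
\item\label{T:power} The kernel \(x^\theta\) is TP on \(\R\times\R_+\). Hence
\(G_\varepsilon=[\varepsilon^{(i-j)^2}]\) is TP for \(0<\varepsilon<1\). It
tends to the identity as \(\varepsilon\to0\).
\item\label{T:GK} (Gantmacher--Krein) A nonsingular finite TN matrix with
positive first subdiagonal and superdiagonal has simple positive eigenvalues.
\item\label{T:CB} (Cauchy--Binet) Multiplication by a block diagonal matrix
with invertible TN blocks preserves both TN and TP.
\end{enumerate}
The next lemma is a special case of a criterion of Ando~\cite{Ando}.

\begin{lemma}[Consecutive rows]\label{lem:rows}
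Let \(A\) be a kernel with finitely many rows, which are linearly independent.
If all minors on consecutive rows are nonnegative, then \(A\) is TN.
\end{lemma}

\begin{proof}
Restrict \(A\) to a finite set of columns that contains any prescribed ones and
keeps the rows independent. By Cauchy--Binet, the minors of \(AG_\varepsilon\)
on consecutive rows are positive. Thus \(AG_\varepsilon\) is TP by
\ref{T:Fekete}, and we let \(\varepsilon\to0\).
\end{proof}

\section{Moment matrices and positive bidiagonal factorizations}
\label{sec:moments}

\subsection{Gauss--Borel factorization and Christoffel factors}

A real matrix \(\MM=[\MM_{i,j}]_{i,j\ge0}\) is \emph{\((q,p)\)-Hankel} if
\(\MM_{i+q,j}=\MM_{i,j+p}\). The moment matrix of a \(q\times p\) matrix of
measures \(\bmu=[\mu_{i,j}]\),
\[
\MM_{i+qk,\,j+pl}=\int x^{k+l}\dd\mu_{i,j}(x),
\qquad 0\le i<q,\quad 0\le j<p,\quad k,l\in\N_0,
\]
has this property.

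We recall the construction of~\cite{BFMFactor}. Let \(\Lambda\) be the shift
matrix, \(\Lambda_{n,n+1}=1\). Put
\(\MM^{(i,j)}=\Lambda^i\MM(\Lambda^{\tr})^j\), and let \(\Delta_n(i,j)\) be its
leading minor of order \(n\). When these minors are nonzero for all \(n\), there
is a unique factorization \(\MM^{(i,j)}=\LL_{(i,j)}^{-1}\UU_{(i,j)}^{-1}\) with
\(\LL_{(i,j)}\) lower unitriangular and \(\UU_{(i,j)}\) upper triangular. The
diagonal entries of \(\UU_{(i,j)}^{-1}\) are
\[
h_n(i,j)=\Delta_{n+1}(i,j)/\Delta_n(i,j).
\]
With \(\LL=\LL_{(0,0)}\) and \(\UU=\UU_{(0,0)}\), the \emph{step-line recurrence
matrix} is \(T=\LL\Lambda^q\LL^{-1}\).

Suppose that the factorization exists at \((b,0)\) for \(0\le b\le q\) and at
\((0,k)\) for \(0\le k\le p\). The \emph{Christoffel factors} of \(\MM\) are then
\begin{align*}
U_b&=\LL_{(b,0)}\Lambda\LL_{(b-1,0)}^{-1}=\UU_{(b,0)}^{-1}\UU_{(b-1,0)},\\
L_k&=\LL_{(0,k-1)}\LL_{(0,k)}^{-1}=\UU_{(0,k-1)}^{-1}\Lambda^{\tr}\UU_{(0,k)} .
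\end{align*}
Comparison of the two expressions shows that they are bidiagonal, with the unit
entries required in \eqref{eq:PBF} and with
\begin{equation}\label{eq:entries}
(U_b)_{n,n}=\frac{h_n(b,0)}{h_n(b-1,0)},
\qquad
(L_k)_{n+1,n}=\frac{h_{n+1}(0,k-1)}{h_n(0,k)} .
\end{equation}
Since \(\MM^{(q,0)}=\MM^{(0,p)}\), the product \(L_1\cdots L_pU_q\cdots U_1\)
telescopes to \(T\).

The following proposition belongs to the circle of ideas of the
quotient-difference algorithm; compare~\cite{AKVI,VanIseghem}.

\begin{proposition}[Positive factors and totally positive moments]
\label{prop:PBF-TP}
The Christoffel factors of a TP \((q,p)\)-Hankel matrix exist and form a PBF.
Conversely, given a PBF and positive numbers \(\MM_{0,0},\ldots,\MM_{0,p-1}\),
exactly one \((q,p)\)-Hankel matrix \(\MM\) has these Christoffel factors and
initial entries. It is TP, and each of its entries is a function of finitely
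many of the data.
\end{proposition}

\begin{proof}
The first assertion follows from \eqref{eq:entries}. For the converse, put
\[
\mathcal S=\{(b,0):0\le b\le q\}\cup\{(0,k):0<k<p\}.
\]
The initial entries give \(h_0(0,k)\) for \(0\le k<p\). If \(h_n(0,k)\) is known
for these \(k\), then \eqref{eq:entries} gives in turn the numbers
\(h_n(b,0)\), the number \(h_n(0,p)=h_n(q,0)\), and the numbers
\(h_{n+1}(0,k)\) for \(0\le k<p\). The data are therefore equivalent to a choice
of positive values for \(\Delta_n(i,j)\), with \((i,j)\in\mathcal S\) and
\(n\ge1\).

The identification \((i+q,j)\sim(i,j+p)\) preserves the weight \(pi+qj\). Each
class in \(\N_0^2\) has exactly one representative with \(-p<i-j\le q\), that
is, one of the form \((i+n,j+n)\) with \((i,j)\in\mathcal S\) and \(n\ge0\).
Moreover, \(\Delta_{n+1}(i,j)\) equals \(\MM_{i+n,j+n}\Delta_n(i,j)\) plus a
polynomial in entries of smaller weight. Induction on the weight gives
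existence, uniqueness, and finite dependence.

We prove \(\Delta_n(i,j)>0\) for all \(i,j,n\) by a second induction on the
weight of \((i,j)\). Replace \((i,j)\) by its representative. If this is not in
\(\mathcal S\), then \(i,j\ge1\), and the Desnanot--Jacobi identity reads
\[
\Delta_n(i-1,j-1)\Delta_n(i,j)
=\Delta_n(i,j-1)\Delta_n(i-1,j)+\Delta_{n+1}(i-1,j-1)\Delta_{n-1}(i,j).
\]
Starting from \(\Delta_0=1\), it gives \(\Delta_n(i,j)>0\) for every \(n\). By
\ref{T:Fekete}, \(\MM\) is TP.
\end{proof}

\subsection{Approximation by moment matrices of finite rank}

\begin{lemma}[Finite-rank approximation]\label{lem:finite-rank}
Let \(\MM\) be a TP \((q,p)\)-Hankel matrix. For all large \(N\) there are a
finite set \(X_N\subset\R_+\) and nonzero vectors \(\vv^N(x)\in\R^q\),
\(\vu^N(x)\in\R^p\), \(x\in X_N\), such that the moment matrix \(\MM^{[N]}\) of
\[
\sum_{x\in X_N}\vv^N(x)\,\vu^N(x)^{\tr}\,\delta_x
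\]
is TN. Each entry of \(\MM^{[N]}\) equals the corresponding entry of \(\MM\)
once \(N\) is large enough.
\end{lemma}

\begin{proof}
From \(\Lambda^{qk}\MM=\LL^{-1}T^k\UU^{-1}\) we get
\begin{equation}\label{eq:moments-T}
\MM_{i+qk,\,j+pl}=\bigl(\LL^{-1}T^{k+l}\UU^{-1}\bigr)_{i,j},
\qquad 0\le i<q,\quad0\le j<p.
\end{equation}
The entries of \(\LL^{-1}\) and \(\UU^{-1}\) that occur here lie in the leading
block of order \(\max(p,q)\), and they depend only on that block of \(\MM\).

Multiply the \(p\) entries \((L_k)_{N,N-1}\) by \(\varepsilon>0\), and keep all
other data. Proposition~\ref{prop:PBF-TP} gives a TP matrix
\(\MM(\varepsilon)\). Any fixed block of it agrees with that of \(\MM\) when
\(N\) is large, whatever the value of \(\varepsilon\). As \(\varepsilon\to0\),
its recurrence matrix tends entrywise to a block upper triangular matrix. The
leading block \(T_N\) of this limit is the product of the \(N\times N\)
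truncations of the factors. Hence \(\MM(\varepsilon)\) tends to a TN matrix
\(\MM^{[N]}\), given by \eqref{eq:moments-T} with \(T_N\) in place of \(T\) and
with \(\LL^{-1}\), \(\UU^{-1}\) truncated. By \ref{T:GK}, \(T_N\) has simple
positive eigenvalues, so its spectral projections are real and of rank one.
Insert its spectral decomposition and discard the terms that vanish.
\end{proof}

\section{Totally positive vectors of weights}\label{sec:vectors}

\subsection{Nikishin vectors}

Fix a length \(d\ge1\). A sequence \((c_j)_{j\in\Z}\) has \emph{multiplier}
\(x\) if \(c_{j+d}=xc_j\). A function \(\vf=(f_0,\ldots,f_{d-1})\) on a set
\(X\subset\R_+\) is always extended by
\[
f_{j+dk}(x)=x^kf_j(x),\qquad k\in\Z,
\]
and is regarded as a kernel on \(\Z\times X\), with minors \(\vf[J,Y]\). We call
\(\vf\) TN or TP when this kernel is. Translating \(J\) by a multiple of \(d\)
does not change the sign of a minor. We call \(\vf\) \emph{free} if the
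functions \(f_j\), \(j\in\Z\), are linearly independent on \(X\). A free function
has an infinite domain, and a TP function on an infinite set is free.

Suppose that the vector \(\vf\) has no zeros. Its columns at distinct points are
eigenvectors of a shift with distinct eigenvalues, so they are linearly
independent. Thus for each finite \(Y\) some minor \(\vf[J,Y]\) is nonzero. The
matrix \(G_\varepsilon\), indexed by \(\Z\), preserves multipliers, and
\(G_\varepsilon\vf\to\vf\) pointwise as \(\varepsilon\to0\). For each fixed
\(Y\), Cauchy--Binet gives
\begin{equation}\label{eq:smoothing}
\vf[J,Y]\ge0\ \text{ for all }J
\quad\Longrightarrow\quad
(G_\varepsilon\vf)[J,Y]>0\ \text{ for all }J.
\end{equation}
In particular, a TN function without zeros is a pointwise limit of TP
functions.

\begin{definition}[Nikishin vector]\label{def:vector}
The only Nikishin vector of length one is the constant \(1\). A function
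\(\vF=(F_0,\ldots,F_m)\) on \(\R_+\), \(m\ge1\), is a \emph{Nikishin vector} if
\(F_m=1\) and
\begin{equation}\label{eq:Nikishin}
\begin{bmatrix}F_0(x)\\ \vdots\\ F_{m-1}(x)\end{bmatrix}
=E\left(\int_{\R_+}\frac{\vG(t)\dd\sigma(t)}{x+t}
+\frac bx\,\ve_0+a\,\ve_{m-1}\right).
\end{equation}
Here \(\vG\) is a Nikishin vector of length \(m\), \(\sigma\) is a positive
measure on \(\R_+\) with infinite support for which the integral converges,
\(a,b\ge0\), and \(E\) is a constant invertible TN matrix of order \(m\). We call
\(\vF\) \emph{classical} if, at every level of the recursion, \(E=I\),
\(a=b=0\), and the measure has compact support in \(\R_+\).
\end{definition}

\begin{remark}[The classical hierarchy and the case of two weights]
\label{rem:classical}
A classical Nikishin vector has the components
\[
F_{m-k}(x)=\int_{\R_+^k}
\frac{\mathrm d\sigma_1(t_1)\cdots\mathrm d\sigma_k(t_k)}
{(x+t_1)(t_1+t_2)\cdots(t_{k-1}+t_k)},\qquad 1\le k\le m.
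\]
After the reflection of \(t_1,t_3,\ldots\), these are, up to sign and in reverse
order, the functions of Nikishin~\cite{Nikishin} for generating measures lying
alternately on the negative and positive half-lines. The parameters \(a\),
\(b\), and \(E\) account for mass at the two points where the half-lines meet.
For \(m=1\), the definition says that \(F_0\) is a nonrational Stieltjes
function. Equivalently, \(1/F_0\) is positive, nonrational, and operator
monotone on \(\R_+\).
\end{remark}

\subsection{A Schur step}

Let \(c\) be a positive sequence with multiplier \(\xi>0\). Define
\[
(D_cf)_j=c_j\left(\frac{f_{j+1}}{c_{j+1}}-\frac{f_j}{c_j}\right),
\qquad
(K_ch)_j=c_j\sum_{i=j}^{j+d-1}\frac{h_i}{c_i}.
\]
Both operators preserve multipliers. On sequences with multiplier \(x\),
telescoping gives
\begin{equation}\label{eq:DK}
D_cK_c=K_cD_c=\frac x\xi-1 .
\end{equation}

\begin{lemma}[Insertion of a node]\label{lem:Schur}
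Let \(\vh\) be defined on a finite set \(X\subset\R_+\setminus\{\xi\}\). Put
\(\vf=K_c\vh\) on \(X\) and \(\vf(\xi)=c\).
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item For \(j\in\Z\) and \(Y\subset X\) with \(n\) points,
\begin{equation}\label{eq:insertion}
\vf\bigl[\{j,\ldots,j+n\},Y\cup\{\xi\}\bigr]
=c_{j+n}\,\vh\bigl[\{j,\ldots,j+n-1\},Y\bigr]
\prod_{x\in Y}\left|\frac x\xi-1\right| .
\end{equation}
\item If \(\vh\) is TP on \(X\), then \(\vf\) is TP on \(X\cup\{\xi\}\).
\end{enumerate}
Moreover, if \(\vh\) is TN on all of \(\R_+\) and has no zeros, then \(K_c\vh\)
has the same two properties, and \(K_c\vh(\xi)\) is a positive multiple of
\(c\).
\end{lemma}

\begin{proof}
For (i), move the column \(\xi\) to the front, divide each row \(i\) by \(c_i\),
and subtract consecutive rows. The first column becomes \(\ve_0\). By
\eqref{eq:DK}, the complementary block has the entries
\((x/\xi-1)h_i(x)/c_i\). Moving the column produced one minus sign for each
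\(x<\xi\), which accounts for the absolute values.

For (ii), by \ref{T:Fekete} and (i) it suffices to consider rows
\(j,\ldots,j+n-1\) and a set \(Y\) lying on one side of \(\xi\). The sequence
\(f_i(x)/c_i\) has multiplier \(x/\xi\), so it decays geometrically in one
direction. Summing \eqref{eq:DK} from that end gives
\[
\frac{f_j(x)}{c_j}=\left(\frac x\xi-1\right)\sum_{i<j}\frac{h_i(x)}{c_i}
\quad(x>\xi),
\qquad
\frac{f_j(x)}{c_j}=\left(1-\frac x\xi\right)\sum_{i\ge j}\frac{h_i(x)}{c_i}
\quad(x<\xi).
\]
Subtract consecutive rows again. In the first case, the minor becomes a
convergent combination with positive coefficients of the minors
\(\vh[\{i,j,\ldots,j+n-2\},Y]\), \(i<j\). In the second case it becomes such a
combination of the minors \(\vh[\{j,\ldots,j+n-2,i\},Y]\), \(i\ge j+n-1\). Both
are positive.

For the last assertion, \(K_c\vh\) has positive entries. At \(x=\xi\) the
sequence \(h_i/c_i\) is \(d\)-periodic, so the sum defining \(K_c\) does not
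depend on \(j\). Total nonnegativity follows by applying (ii) to
\(G_\varepsilon\vh\) on finite sets and letting \(\varepsilon\to0\).
\end{proof}

Large powers of \(x\) detect only the largest points of a finite spectrum. The
next lemma shows that these points already control every minor.

\begin{lemma}[The largest nodes suffice]\label{lem:top}
Let \(\vf\) have no zeros on \(X=\{x_1<\cdots<x_N\}\subset\R_+\). Suppose that
\begin{equation}\label{eq:top}
\vf\bigl[J,\{x_{N-n+1},\ldots,x_N\}\bigr]\ge0
\end{equation}
for \(1\le n\le N\) and all \(J\subset\N_0\) with \(n\) elements. Then \(\vf\) is
TN on \(X\).
\end{lemma}

\begin{proof}
By translation, \eqref{eq:top} holds for all \(J\subset\Z\). In view of
\eqref{eq:smoothing}, it is enough to prove the following statement: if
\eqref{eq:top} is strict whenever \(J\) consists of consecutive integers, then
\(\vf\) is TP.

We use induction on \(N\). The case \(n=1\) says that \(c=\vf(x_N)\) is positive,
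which settles \(N=1\). For \(N>1\), put
\begin{equation}\label{eq:Schur}
\vh(x)=(x/x_N-1)^{-1}D_c\vf(x),\qquad x\in\{x_1,\ldots,x_{N-1}\}.
\end{equation}
Then \(\vf=K_c\vh\) at these points, by \eqref{eq:DK}. Formula
\eqref{eq:insertion} shows that \(\vh\) satisfies the same strict hypothesis.
Thus \(\vh\) is TP by induction, and \(\vf\) is TP by Lemma~\ref{lem:Schur}(ii).
\end{proof}

\subsection{Nodes at the origin and at infinity}\label{subsec:endpoints}

For \(t\in[0,\infty]\) put \(\tau=t/(1+t)\in[0,1]\). Given \(\vc\in\R^d\) and
\(r\in\N_0\), associate with the pair \((t,\vc)\) the column of length
\(d(r+1)\) whose entry in position \(j+dk\) is
\begin{equation}\label{eq:homogeneous}
c_j\,\tau^k(1-\tau)^{r-k},\qquad 0\le j<d,\quad 0\le k\le r.
\end{equation}
A linearly ordered family of pairs is called \emph{TN} if these columns form a
TN kernel for every \(r\). For the graph of a function on a subset of \(\R_+\)
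this agrees with the earlier definition. We write
\[
(\vc_1,\ldots,\vc_l\mid\vg\mid\vc_\infty)
\]
for the family that consists of \((0,\vc_1),\ldots,(0,\vc_l)\), then the graph
of \(\vg\), and then \((\infty,\vc_\infty)\). A TN family stays TN if
\((0,b\ve_0)\) is placed first or \((\infty,a\ve_{d-1})\) is placed last, where
\(a,b\ge0\). It also stays TN if one invertible TN matrix is applied to all of
its vectors. The following periodic version of Whitney's
reduction~\cite{Whitney} reverses these operations.

\begin{lemma}[Elimination at an endpoint]\label{lem:elimination}
Let \((\vc_1,\ldots,\vc_l\mid\vg\mid\vc_\infty)\) be TN, with \(\vg\) free. There
is a lower unitriangular TN matrix \(E\) such that \(E^{-1}\vc_1\) is a
nonnegative multiple of \(\ve_0\), and the family remains TN when \(E^{-1}\) is
applied to all its vectors. The same holds for \(\vc_\infty\) and \(\ve_{d-1}\),
with \(E\) upper unitriangular.
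\end{lemma}

\begin{proof}
Write \(\vc=\vc_1\). We may assume that its last nonzero entry is \(c_s\) with
\(s\ge1\). Since \(\vg\) is free, \(g_{s-1}(y)>0\) for some \(y\). The inequality
\(c_{s-1}g_s(y)\ge c_sg_{s-1}(y)\) then gives \(c_{s-1}>0\). Put
\(E_s=I+(c_s/c_{s-1})\ve_s\ve_{s-1}^{\tr}\). Let \(A_r\) and \(A_r'\) be the
kernels \eqref{eq:homogeneous} of the family before and after applying
\(E_s^{-1}\).

Consider a minor of \(A'_r\) on consecutive rows and on columns \(Y\). If its
first row is not congruent to \(s\) modulo \(d\), it equals the corresponding
minor of \(A_r\). Suppose that its rows are \(s,\ldots,n\). The first column
\(*\) of \(A'_r\) vanishes below row \(s-1\). Hence the minor is zero if
\(*\in Y\), and otherwise
\[
c_{s-1}\,A'_r[\{s,\ldots,n\},Y]
=A'_r[\{s-1,\ldots,n\},\{*\}\cup Y]
=A_r[\{s-1,\ldots,n\},\{*\}\cup Y]\ge0 .
\]
A first row \(s+dk\) reduces to this case, because the rows of \(A'_r\) from
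\(dk\) on are the rows of \(A'_{r-k}\) with the columns multiplied by
\(\tau^k\ge0\). The rows of \(A_r'\) are independent since \(E_s^{-1}\vg\) is
free. By Lemma~\ref{lem:rows}, \(A_r'\) is TN.

Repeating the step gives \(E=E_sE_{s-1}\cdots E_1\). The substitution
\(t\mapsto1/t\), \(j\mapsto d-1-j\) reverses the order of both rows and columns,
and gives the assertion at infinity.
\end{proof}

To take limits, let \(S_d\) be the simplex of nonnegative vectors
\(\vc\in\R^d\) with \(|\vc|=1\). A subset of the compact space
\([0,\infty]\times S_d\) is a \emph{chain} if each of its finite subsets can be
ordered into a TN family. A subset of \([0,\infty]\times S_q\times S_p\) is a
chain if each finite subset has one ordering for which the pairs \((t,\vv)\)
and the pairs \((t,\vu)\) both form TN families.

\begin{lemma}[Chains]\label{lem:chains}
The following statements hold in either space.
\begin{enumerate}[label=\textnormal{(\roman*)}]
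\item In a TN ordering, the coordinates \(t\) are nondecreasing.
\item The part of a closed chain that lies over \(\R_+\) is the graph of a
continuous TN function, or of a pair of such functions, on a relatively closed
subset of \(\R_+\).
\item If finite positive measures \(\nu_N\) converge weakly to \(\nu\) and every
\(\supp\nu_N\) is a chain, then \(\supp\nu\) is a chain.
\end{enumerate}
\end{lemma}

\begin{proof}
Take \(r=1\) in \eqref{eq:homogeneous} and add the rows within each of the two
blocks. The resulting columns \((1-\tau,\tau)\) form a TN matrix, which proves
(i). If \((t,\vc)\) precedes \((t,\vc')\) with \(t\in\R_+\), then for
\(0\le i<j<d\) the minors on the rows \(\{i,j\}\) and \(\{j,i+d\}\) are positive
multiples of \(c_ic'_j-c_jc'_i\) and of its negative. Hence \(\vc=\vc'\). A
closed graph with values in a compact space is continuous, and (ii) follows.

For (iii), any finitely many points of \(\supp\nu\) are limits of points of
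\(\supp\nu_N\). One ordering of the approximating points is TN along a
subsequence, and the entries \eqref{eq:homogeneous} are continuous.
\end{proof}

\subsection{Minors of Cauchy transforms and rational interpolation}

Let \(d=m+1\ge2\). Let \(\rho\) be a finite positive measure on \([0,\infty]\),
let \(\vg:[0,\infty]\to\R^m\) be \(\rho\)-integrable, and put
\begin{equation}\label{eq:transform}
f_j(x)=\int_{[0,\infty]}\frac{1+t}{x+t}\,g_j(t)\dd\rho(t)\quad(0\le j<m),
\qquad f_m(x)=1,
\end{equation}
where the kernel equals one at \(t=\infty\). Denote by \(\vg^{[r]}\) the kernel
\eqref{eq:homogeneous} of the pairs \((t,\vg(t))\); it has \(m(r+1)\) rows. To a
set \(J=\{j_1+mk_1<\cdots<j_n+mk_n\}\) of these rows, with \(0\le j_a<m\), attach
the set
\[
J^\sharp=\{j_a+dk_a:1\le a\le n\}\cup\{m+dk:0\le k<r\}
\]
of rows of \(\vf\). It selects the functions \(x^{k_a}f_{j_a}\) together with
\(1,x,\ldots,x^{r-1}\). Every finite set of consecutive integers whose least
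element lies in \(\{0,\ldots,m\}\) has the form \(J^\sharp\) for some \(r\) and
\(J\). For two weights, identities of the following type are known from
Nikishin ensembles~\cite{Kuijlaars}.

\begin{lemma}[Minors of a Cauchy transform]\label{lem:Cauchy}
For every \(X\subset\R_+\) with \(n+r\) points,
\begin{equation}\label{eq:Cauchy}
\frac{\vf[J^\sharp,X]}{\VdM(X)}
=\int\limits_{t_1<\cdots<t_n}\vg^{[r]}\bigl[J,\{t_1,\ldots,t_n\}\bigr]
\prod_{a<b}(\tau_b-\tau_a)\prod_{a=1}^n\prod_{x\in X}\frac{1+t_a}{x+t_a}
\ \prod_{a=1}^n\mathrm d\rho(t_a).
\end{equation}
\end{lemma}

\begin{proof}
By multilinearity, \(\vf[J^\sharp,X]\) is the integral over \([0,\infty]^n\) of
\(W\prod_ag_{j_a}(t_a)\), where \(W\) is the determinant in which the row
\(x^{k_a}f_{j_a}\) is replaced by \(x^{k_a}(1+t_a)/(x+t_a)\) for every \(a\).

Let the \(t_a\) be finite. Since \(k_a\le r\), the rows \(1,\ldots,x^{r-1}\) allow
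us to replace \(x^{k_a}\) by \((-t_a)^{k_a}\). Exactly \(k_a\) of those
polynomial rows precede row \(a\), so moving them to the bottom cancels the
signs \((-1)^{k_a}\). The determinant with rows
\((x+t_1)^{-1},\ldots,(x+t_n)^{-1},1,\ldots,x^{r-1}\) equals
\[
\VdM(X)\prod_{a<b}(t_b-t_a)\Big/\prod_{a}\prod_{x\in X}(x+t_a).
\]
For \(r=0\) this is Cauchy's formula. The constant in front of \(\VdM(X)\) does
not depend on \(r\), because multiplication by \(\prod_a(x+t_a)\) turns the last
\(r\) rows into monic polynomials of degrees \(n,\ldots,n+r-1\). Collecting the
powers of \(1+t_a\), we obtain
\[
W=\VdM(X)\prod_a\tau_a^{k_a}(1-\tau_a)^{r-k_a}\prod_{a<b}(\tau_b-\tau_a)
\prod_a\prod_{x\in X}\frac{1+t_a}{x+t_a}.
\]
By continuity this holds on \([0,\infty]^n\). Summing over the orderings of the
\(t_a\) gives \eqref{eq:Cauchy}.
\end{proof}

\begin{proposition}[Rational interpolation with totally nonnegative residues]
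\label{prop:interpolation}
Let \(\vf\) have length \(m+1\ge2\) and be TP on a finite nonempty set
\(X\subset\R_+\). There are a finite set \(Y\subset\R_+\) and a TN function
\(\vg\) of length \(m\) on \(Y\), without zeros, such that
\[
\frac{f_j(x)}{f_m(x)}=\sum_{t\in Y}\frac{g_j(t)}{x+t},
\qquad x\in X,\quad 0\le j<m.
\]
\end{proposition}

\begin{proof}
\textit{Step 1: A polynomial interpolant.}
Let \(X=\{x_1<\cdots<x_N\}\) and \(\vf^{(N)}=\vf\). Iterating \eqref{eq:Schur} as
in the proof of Lemma~\ref{lem:top}, we obtain TP functions \(\vf^{(l)}\) on
\(\{x_1,\ldots,x_l\}\) such that \(\vf^{(l)}=K_{c^{(l)}}\vf^{(l-1)}\) at
\(x_1,\ldots,x_{l-1}\), where \(c^{(l)}=\vf^{(l)}(x_l)\). Let \(\mathbf1\) be the
constant sequence of ones. Choose \(N'\ge0\) so that \(N+N'=dR\) with \(R\) an
integer, and put
\[
\vF=K_{c^{(N)}}\cdots K_{c^{(1)}}K_{\mathbf1}^{N'}\ve_m .
\]
Here \(\ve_m\) is regarded as a constant function of \(x\), which is TN by
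\ref{T:power}. By Lemma~\ref{lem:Schur}, \(\vF\) is TN on \(\R_+\). At \(x=x_l\),
the operator \(K_{c^{(l)}}\) produces a positive multiple of \(\vf^{(l)}(x_l)\),
and the operators to its left carry this to a positive multiple of
\(\vf(x_l)\). Thus \(F_j/F_m=f_j/f_m\) on \(X\).

The product of the \(dR\) operators is a matrix \([\kappa_{j,i}]\) whose entries
are positive for \(0\le i-j\le dRm\) and zero otherwise. Hence
\(F_j(x)=\sum_k\kappa_{j,m+dk}x^k\). It follows that \(F_m\) is a polynomial of
degree \(Rm\) which is positive on \([0,\infty)\), and that
\(F_0,\ldots,F_{m-1}\) are polynomials of degree \(Rm-1\).

\textit{Step 2: The poles.}
Let \(z\) be complex with argument \(\theta\in(0,\pi)\). Call a nonzero sequence
\(h\) with multiplier \(z\) \emph{monotone} if
\(h_j=|h_j|\mathrm e^{\mathrm i\theta_j}\) for a nondecreasing sequence with
\(\theta_{j+d}=\theta_j+\theta\). The extension of \(\ve_m\) is monotone, with
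\(\theta_j=\theta\lfloor j/d\rfloor\).

If \(h\) is monotone, the terms \(h_i/c_i\) with \(j\le i\le j+d\) lie in a sector
of opening \(\theta<\pi\). Any \(d\) consecutive terms include a nonzero one, so
\((K_ch)_j\ne0\). Removing the last term from the sum of all \(d+1\) cannot
increase its argument, and removing the first cannot decrease it. Therefore
\(K_ch\) is monotone.

It follows that \(F_m(z)\ne0\) and that \(F_j(z)/F_m(z)\) has argument in
\([-\theta,0]\) for \(0\le j<m\). A real rational function with nonpositive
imaginary part in the upper half-plane has only real simple poles, with
positive residues. By Step~1 the poles of \(F_j/F_m\) are negative, and the
function vanishes at infinity. Thus \(F_j/F_m=\sum_{t\in Y}g_j(t)/(x+t)\) with
\(Y\subset\R_+\) finite and \(\vg\) without zeros.

\textit{Step 3: The residues.}
The TN function \(\vF/F_m\) has the form \eqref{eq:transform} with
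\(\rho=\sum_{t\in Y}(1+t)^{-1}\delta_t\). Let \(J\subset\N_0\) have \(n\le|Y|\)
elements, all smaller than \(m(r+1)\). Apply \eqref{eq:Cauchy} with \(J+ms\) and
\(r+s\) in place of \(J\) and \(r\), and let all the evaluation points tend to
\(1\). For every \(s\in\N_0\) we get
\[
\sum_{\substack{t_1<\cdots<t_n\\ t_a\in Y}}
(\tau_1\cdots\tau_n)^s\,\vg^{[r]}\bigl[J,\{t_1,\ldots,t_n\}\bigr]
\prod_{a<b}(\tau_b-\tau_a)\prod_a\frac1{1+t_a}\ \ge\ 0 .
\]
The product \(\tau_1\cdots\tau_n\) is strictly largest at the \(n\) largest points
of \(Y\). Letting \(s\to\infty\) shows that the minor at these points is
nonnegative. By Lemma~\ref{lem:top}, \(\vg\) is TN.
\end{proof}

\subsection{Characterization of Nikishin vectors}

\begin{theorem}[L\"owner theorem for several weights]\label{thm:Loewner}
Let \(\vf\) be a function of length \(d\ge1\), without zeros, on an infinite set
\(X\subset\R_+\). The following statements are equivalent.
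\begin{enumerate}[label=\textnormal{(\roman*)}]
\item \(\vf\) is TN and free.
\item \(\vf\) is TP.
\item \(\vf=\varphi\vF\) on \(X\), where \(\varphi>0\) and \(\vF\) is a Nikishin
vector.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (ii) implies (i). For \(d=1\) the theorem follows from \ref{T:power}. Let
\(d=m+1\ge2\), and assume the theorem for length \(m\).

\textit{Step 1: Nikishin vectors are totally positive.}
Let \(\vF\) be given by \eqref{eq:Nikishin}. By induction and \ref{T:CB},
\(E\vG\) is TP on \(\R_+\), and the family
\((bE\ve_0\mid E\vG\mid aE\ve_{m-1})\) is TN. Regard this family as a function
\(\vg\) on \([0,\infty]\). Then \(\vF\) has the form \eqref{eq:transform} with
\(\rho=(1+t)^{-1}\sigma+\delta_0+\delta_\infty\), a finite measure because the
last component of \(\vG\) is one. The integrand in \eqref{eq:Cauchy} is
nonnegative, and it is positive when all \(t_a\) lie in \(\R_+\). Since \(\sigma\)
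has infinite support, every minor of \(\vF\) on consecutive rows is positive. By
\ref{T:Fekete}, \(\vF\) is TP on \(\R_+\). Thus (iii) implies (ii).

\textit{Step 2: An integral representation.}
Assume (i). Let \(\mathcal P\) be the set of pairs \((\nu,\gamma)\) in which
\(\nu\) is a positive measure on \([0,\infty]\times S_m\) whose support is a
chain, \(\gamma\ge0\), and the mass of \(\nu\) is \(1-\gamma\). By
Lemma~\ref{lem:chains}(iii), \(\mathcal P\) is weakly compact. For \(x>0\), the
vector
\[
\Phi_{\nu,\gamma}(x)=\left(\int\frac{1+t}{x+t}\,\vc\dd\nu(t,\vc),\ \gamma\right)
\in\R^{m+1}
\]
is nonnegative, nonzero, and continuous in \((\nu,\gamma)\). Hence
\[
\mathcal P_x=\left\{(\nu,\gamma)\in\mathcal P:
\frac{\Phi_{\nu,\gamma}(x)}{|\Phi_{\nu,\gamma}(x)|}=\frac{\vf(x)}{|\vf(x)|}\right\},
\qquad x\in X,
\]
is closed. Finitely many of these conditions can be met simultaneously for the
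TP function \(G_\varepsilon\vf\). Indeed, with \(\vg\) from
Proposition~\ref{prop:interpolation}, give \(\nu\) the mass
\(\gamma|\vg(t)|/(1+t)\) at \((t,\vg(t)/|\vg(t)|)\), and fix \(\gamma\) by the
normalization. Letting \(\varepsilon\to0\) and using compactness, the same
finitely many conditions can be met for \(\vf\). Therefore all the sets
\(\mathcal P_x\) have a common point \((\nu,\gamma)\).

Since \(\vf\) is free, \(f_m\) is not identically zero. So \(\gamma>0\) and
\(f_m>0\) on \(X\). By Lemma~\ref{lem:chains}(ii), the part of \(\supp\nu\) over
\(\R_+\) is the graph of a continuous TN function \(\vg:Y\to S_m\). Separating
the fibers over \(0\) and \(\infty\), we obtain
\begin{equation}\label{eq:representation}
\frac1{f_m(x)}\begin{bmatrix}f_0(x)\\ \vdots\\ f_{m-1}(x)\end{bmatrix}
=\int_{Y}\frac{\vg(t)\dd\sigma(t)}{x+t}+\frac{\vc_0}{x}+\vc_\infty,
\qquad x\in X.
\end{equation}
Here \(\sigma\) is a positive measure whose support in \(\R_+\) is \(Y\), and
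\(\vc_0\), \(\vc_\infty\) are the integrals of \(\vc/\gamma\) over the two fibers.
By Lemma~\ref{lem:chains}(i), the graph of \(\vg\) stays TN when a point of
\(\supp\nu\) over \(0\) is placed first and a point over \(\infty\) is placed
last. Minors are linear in each column, so
\((\vc_0\mid\vg\mid\vc_\infty)\) is TN.

\textit{Step 3: The function \(\vg\) is free.}
Suppose that \(\sum_{j<m}P_j(-t)g_j(t)=0\) on \(Y\) for polynomials \(P_j\) that
are not all zero. This includes the case \(Y=\emptyset\). For each \(t\in Y\), the
quotient \(\sum_jP_j(x)g_j(t)/(x+t)\) is then a polynomial in \(x\) of bounded
degree. It is \(\sigma\)-integrable for every \(x>0\), so by Lagrange
interpolation its integral is also a polynomial. By \eqref{eq:representation},
\(x\sum_{j<m}P_j(x)f_j(x)\) is a polynomial multiple of \(f_m(x)\) on \(X\). This
contradicts the freeness of \(\vf\). Hence \(\vg\) is free, and \(Y\) is infinite.

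\textit{Step 4: The endpoint terms.}
Apply Lemma~\ref{lem:elimination} first at the origin and then at infinity. The
second matrix is upper unitriangular, so it fixes \(\ve_0\). We obtain an
invertible TN matrix \(E\) such that \(E^{-1}\vc_0=b\ve_0\) and
\(E^{-1}\vc_\infty=a\ve_{m-1}\) with \(a,b\ge0\), and such that \(E^{-1}\vg\) is
TN. This function is also free and has no zeros. By induction,
\(E^{-1}\vg=\psi\vG\) on \(Y\) for a Nikishin vector \(\vG\). The positive
function \(\psi\) is the last component of \(E^{-1}\vg\), so it is continuous.
With \(\psi\sigma\) in place of \(\sigma\), the right-hand side of
\eqref{eq:representation} is \eqref{eq:Nikishin}. This proves (iii) with
\(\varphi=f_m\).
\end{proof}

\section{Spectral measures of positive bidiagonal factorizations}
\label{sec:main}

\subsection{The Stieltjes theorem for banded matrices}

\begin{definition}[Nikishin system of mixed type]\label{def:system}
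Let \(\vv\) and \(\vu\) be Nikishin vectors of lengths \(q\) and \(p\). Let
\(\sigma\) be a positive measure on \(\R_+\), with infinite support, such that
\begin{equation}\label{eq:rank-one}
\mathrm d\bmu(x)=\vv(x)\,\vu(x)^{\tr}\dd\sigma(x)
\end{equation}
has finite moments of all nonnegative orders. A \(q\times p\) \emph{Nikishin
system} is a matrix of measures on \([0,\infty)\) obtained from
\eqref{eq:rank-one} by finitely many, possibly zero, operations
\begin{equation}\label{eq:origin}
\bmu\longmapsto E\bigl(\bmu+c\,\ve_0\ve_0^{\tr}\delta_0\bigr)\widetilde E^{\tr},
\end{equation}
where \(c\ge0\) and \(E\), \(\widetilde E\) are invertible TN matrices of orders
\(q\) and \(p\). It is \emph{classical} if it has the form \eqref{eq:rank-one}
with \(\vv\), \(\vu\) classical and \(\sigma\) compactly supported in \(\R_+\).
\end{definition}

By \ref{T:CB} and Theorem~\ref{thm:Loewner}, \(E\vv\) and \(\widetilde E\vu\) are
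Nikishin vectors times positive continuous functions. The restriction of any
Nikishin system to \(\R_+\) therefore has the form \eqref{eq:rank-one}. The only
role of \eqref{eq:origin} is to generate the admissible masses at the origin.

\begin{theorem}[Positive factorizations and Nikishin systems]\label{thm:main}
Let \(p,q\ge1\), and let \(\MM\) be a \((q,p)\)-Hankel matrix. The following
statements are equivalent.
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item The Christoffel factors of \(\MM\) exist and form a PBF, and
\(\MM_{0,0},\ldots,\MM_{0,p-1}>0\).
\item \(\MM\) is TP.
\item \(\MM\) is the moment matrix of a \(q\times p\) Nikishin system.
\end{enumerate}
Consequently, a matrix \(T\) has a positive bidiagonal factorization
\eqref{eq:PBF} if and only if it is the step-line recurrence matrix of a
\(q\times p\) Nikishin system. Every PBF of \(T\) is the Christoffel
factorization of such a system.
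\end{theorem}

\begin{proof}
Proposition~\ref{prop:PBF-TP} gives the equivalence of (i) and (ii). It also
reduces the last two assertions to the equivalence of (ii) and (iii).

\textit{Step 1: Nikishin systems have totally positive moments.}
For \eqref{eq:rank-one} we have \(\MM_{i,j}=\int v_iu_j\dd\sigma\) for all
\(i,j\ge0\). Andr\'eief's identity gives
\begin{equation}\label{eq:Andreief}
\MM[I,J]=\int_{x_1<\cdots<x_n}\vv\bigl[I,\{x_1,\ldots,x_n\}\bigr]\,
\vu\bigl[J,\{x_1,\ldots,x_n\}\bigr]\prod_{a=1}^n\mathrm d\sigma(x_a),
\end{equation}
which is positive by Theorem~\ref{thm:Loewner}. The operation \eqref{eq:origin}
first adds \(c\) to \(\MM_{0,0}\). This adds a nonnegative multiple of a smaller
minor to each minor containing that entry. It then multiplies \(\MM\) on both
sides by block diagonal matrices as in \ref{T:CB}. Thus (iii) implies (ii).

\textit{Step 2: Total nonnegativity of the finite spectral data.}
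Assume (ii), and take \(X_N\), \(\vv^N\), \(\vu^N\) from
Lemma~\ref{lem:finite-rank}. For \(I,J\subset\N_0\) with \(n\le|X_N|\) elements
and \(s\in\N_0\), Cauchy--Binet gives
\[
0\le\MM^{[N]}[I+qs,J]
=\sum_{Y\subset X_N,\ |Y|=n}\vv^N[I,Y]\,\vu^N[J,Y]\prod_{x\in Y}x^s .
\]
Let \(Y_n\) be the set of the \(n\) largest points of \(X_N\). Letting
\(s\to\infty\), we find \(\vv^N[I,Y_n]\,\vu^N[J,Y_n]\ge0\) for all \(I\) and
\(J\). Each of the two factors is nonzero for some choice of rows. Hence, for
fixed \(n\), all nonzero minors \(\vv^N[I,Y_n]\) and \(\vu^N[J,Y_n]\) have one
common sign.

Changing the signs of both \(\vv^N(x)\) and \(\vu^N(x)\) at one point does not
change the measure. Working down from the largest point, we can therefore make
the common sign positive for every \(n\). By Lemma~\ref{lem:top}, \(\vv^N\) and
\(\vu^N\) are then TN on \(X_N\).

\textit{Step 3: Passage to the limit.}
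Let \(\nu_N\) be the measure on \([0,\infty]\times S_q\times S_p\) with mass
\(|\vv^N(x)|\,|\vu^N(x)|\) at
\[
\bigl(x,\ \vv^N(x)/|\vv^N(x)|,\ \vu^N(x)/|\vu^N(x)|\bigr),\qquad x\in X_N .
\]
Its support is a chain by Step~2, and
\[
\int t^kv_iu_j\dd\nu_N(t,\vv,\vu)=\MM^{[N]}_{i+qk,\,j},
\qquad 0\le i<q,\quad0\le j<p .
\]
Summation over \(i\) and \(j\) shows that \(\int t^k\dd\nu_N\) is bounded in \(N\)
for each \(k\). A subsequence of \((\nu_N)\) thus converges weakly to a measure
\(\nu\) with no mass over \(t=\infty\). The bound on the moment of order \(k+1\)
makes \(t^k\) uniformly integrable, so
\(\int t^kv_iu_j\dd\nu=\MM_{i+qk,j}\).

By Lemma~\ref{lem:chains}, \(\supp\nu\) is a chain, and over \(\R_+\) it is the
graph of continuous TN functions \(\vv:X\to S_q\) and \(\vu:X\to S_p\). Hence
\(\MM\) is the moment matrix of
\[
\bmu=A\,\delta_0+\vv\,\vu^{\tr}\sigma ,
\]
where \(\sigma\) is a positive measure whose support in \(\R_+\) is \(X\), and
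\(A\) is the integral of \(\vv\vu^{\tr}\) over the fiber \(t=0\).

For \(i\ge q\) we have \(\MM_{i,j}=\int v_iu_j\dd\sigma\) for all \(j\). A linear
relation among the functions \(v_i\) can be shifted into this range, where it
would make finitely many rows of the TP matrix \(\MM\) dependent. So \(\vv\) is
free, and \(X\) is infinite. The same argument with columns shows that \(\vu\)
is free.

\textit{Step 4: The mass at the origin.}
In finite dimension, the mean of a probability measure on a compact set is a
finite convex combination of points of that set. Therefore
\(A=\sum_{k=1}^l\alpha_k\vv_k\vu_k^{\tr}\), with \(\alpha_k>0\) and distinct points
\((0,\vv_k,\vu_k)\in\supp\nu\). These points, together with any finite part of
the graph over \(X\), have a TN ordering in which they come first. Since they
have only finitely many orderings, one ordering works for all finite parts of
the graph. With that numbering, both
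\[
(\vv_1,\ldots,\vv_l\mid\vv\mid0)\qquad\text{and}\qquad
(\vu_1,\ldots,\vu_l\mid\vu\mid0)
\]
are TN.

We show by induction on \(l\) that any \(\bmu\) with such a description, where
\(\vv\) and \(\vu\) are continuous, free, and without zeros, is a Nikishin system.
For \(l=0\), apply Theorem~\ref{thm:Loewner} to \(\vv\) and \(\vu\), and absorb the
two positive scalar functions into \(\sigma\). For \(l\ge1\),
Lemma~\ref{lem:elimination} gives matrices \(E\) and \(\widetilde E\) for the two
families, and
\[
E^{-1}\bmu\,(\widetilde E^{-1})^{\tr}=\bmu'+c\,\ve_0\ve_0^{\tr}\delta_0,
\qquad c\ge0 .
\]
Here \(\bmu'\) has a description of the same kind with \(l-1\) points at the
origin. Thus \(\bmu\) arises from a Nikishin system by \eqref{eq:origin}, and
(ii) implies (iii).
\end{proof}

\subsection{Uniqueness and density of the classical systems}

Under a determinacy condition, the theorem is a statement about a given matrix
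of measures and not only about its moments.

\begin{corollary}[Criterion for a given matrix of measures]\label{cor:given}
Let \(\bmu\) be a \(q\times p\) matrix of finite real measures such that each
entry of its first row has positive total mass. Assume that \(\bmu\) has compact
support in \(\R\), or that it is supported in \([0,\infty)\) and
\(\int\mathrm e^{\varepsilon\sqrt x}\dd|\mu_{i,j}|<\infty\) for all \(i,j\) and
some \(\varepsilon>0\). Then the Christoffel factors of \(\bmu\) exist and form a
PBF if and only if \(\bmu\) is a Nikishin system.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:main}, it is enough to show that a matrix
\(\widetilde\bmu\) of positive measures on \([0,\infty)\) with the same moments
equals \(\bmu\). In the first case the moments grow at most geometrically. So
\(\widetilde\bmu\) has compact support, and the Weierstrass theorem applies. In
the second case, monotone convergence shows that \(\cosh(\varepsilon\sqrt x)\) is
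integrable against \(\widetilde\bmu\). The function
\(\int\cos(z\sqrt x)\dd(\bmu-\widetilde\bmu)(x)\) is then holomorphic for
\(|\operatorname{Im}z|<\varepsilon\), and its Taylor series at zero vanishes.
Uniqueness of the cosine transform gives \(\bmu=\widetilde\bmu\).
\end{proof}

\begin{remark}[Bounded matrices]
If \(T\) is bounded, \eqref{eq:moments-T} shows that the Nikishin system has
compact support. It is then determined by the factors and by the \(p\) masses of
its first row. The same formula shows that any other compactly supported matrix
of measures with recurrence matrix \(T\) differs from it by constant invertible
triangular matrices on the left and on the right. All of them therefore have
rank one on \(\R_+\).
\end{remark}

The next corollary shows that the endpoint terms in
Definitions~\ref{def:vector} and~\ref{def:system} add only limits of classical
systems.

\begin{corollary}[Density of classical Nikishin systems]\label{cor:density}
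Every PBF is an entrywise limit of Christoffel factorizations of classical
Nikishin systems.
\end{corollary}

\begin{proof}
We claim that a TN function without zeros on a finite subset of \(\R_+\) is a
limit of functions \(\psi\vF\), with \(\psi>0\) and \(\vF\) a classical Nikishin
vector. This is clear for length one. In general we may assume that the
function is TP, by \eqref{eq:smoothing}, and write it as in
Proposition~\ref{prop:interpolation}. By induction, approximate the residues
\(\vg\) by \(\psi\vG\) with \(\vG\) classical. Spreading each mass
\(\psi(t)\delta_t\) uniformly over a short interval proves the claim.

Apply the claim to the functions \(\vv^N\) and \(\vu^N\) of Step~2 above, and
spread the masses at \(X_N\) in the same way. Thus \(\MM^{[N]}\), and hence
\(\MM\), is an entrywise limit of moment matrices of classical systems. The
factors converge by \eqref{eq:entries}.
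\end{proof}

\section{Consequences for step-line recurrences}\label{sec:applications}

\subsection{Scalar spectral representation and perturbations}

\begin{corollary}[A single scalar spectral measure]\label{cor:scalar}
Let \(T\) have a PBF. There are a positive measure \(\sigma\) on \(\R_+\) and
functions \(\mathcal B_n\), \(\mathcal A_n\), holomorphic in
\(\mathbb C\setminus(-\infty,0]\), such that \(T\mathcal B=x\mathcal B\),
\(T^{\tr}\mathcal A=x\mathcal A\), and
\[
(T^k)_{n,n'}=\int_{\R_+}x^k\,\mathcal B_n(x)\,\mathcal A_{n'}(x)\dd\sigma(x),
\qquad k\ge1,\quad n,n'\ge0 .
\]
Each of \(\mathcal B_n\) and \(\mathcal A_n\) has at most \(n\) distinct positive
zeros.
\end{corollary}

\begin{proof}
Write the restriction to \(\R_+\) of the Nikishin system as in
\eqref{eq:rank-one}. Put \(\mathcal B_n=\sum_{i\le n}\LL_{n,i}v_i\) and
\(\mathcal A_n=\sum_{j\le n}u_j\UU_{j,n}\), which are holomorphic by
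\eqref{eq:Nikishin}. The recurrences follow from
\(T=\LL\Lambda^q\LL^{-1}=\UU^{-1}(\Lambda^{\tr})^p\UU\). The integral formula is
\(T^k=\LL\Lambda^{qk}\MM\UU\), to which the origin does not contribute when
\(k\ge1\). The bound on the zeros holds because \(\vv\) and \(\vu\) are TP.
\end{proof}

\begin{corollary}[Positive scalar perturbations]\label{cor:perturbation}
Let \(\bmu\) satisfy the hypotheses of Corollary~\ref{cor:given}, and suppose
that its Christoffel factors form a PBF. Let \(\varphi\ge0\) be a Borel function
such that \(\varphi\bmu\) has finite moments and infinite support. Then the
Christoffel factors of \(\varphi\bmu\) exist and form a PBF.
\end{corollary}

\begin{proof}
By Corollary~\ref{cor:given}, \(\bmu\) is a Nikishin system. Replacing \(\sigma\)
by \(\varphi\sigma\) in \eqref{eq:rank-one}, and each \(c\) by \(\varphi(0)c\) in
\eqref{eq:origin}, shows that \(\varphi\bmu\) is one as well.
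\end{proof}

This covers scalar Christoffel and Geronimus factors that are positive on the
support, and the Toda deformations \(\varphi=\exp\sum_kt_kx^k\) with real times
of either sign, as long as the moments are finite. It also covers the
restriction of \(\bmu\) to any Borel set on which its support remains infinite.

\subsection{Systems with a power vector}

The matrices of measures in~\cite{ManasHyper} pair a vector of weights with a
vector of powers. For this whole class, the positivity problem separates into
one condition on each side.

\begin{corollary}[Positivity with a power vector]\label{cor:power}
Let \(\lambda\) be a positive measure on \(\R_+\), and let
\[
\mathrm d\bmu(x)=\bigl[w_i(x)\,x^{\theta_j}\bigr]_{0\le i<q,\ 0\le j<p}
\dd\lambda(x)
\]
satisfy the hypotheses of Corollary~\ref{cor:given}. Its Christoffel factors
exist and form a PBF if and only if
\begin{equation}\label{eq:chamber}
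\theta_0<\theta_1<\cdots<\theta_{p-1}<\theta_0+1
\end{equation}
and \(\mathbf w\dd\lambda=\vF\dd\sigma\) for a Nikishin vector \(\vF\) and a
positive measure \(\sigma\) with infinite support.
\end{corollary}

\begin{proof}
Under \eqref{eq:chamber} the power vector is TP by \ref{T:power}, so
sufficiency follows from \eqref{eq:Andreief} and
Proposition~\ref{prop:PBF-TP}. Conversely, if the factors form a PBF, then
\(\bmu=\vF\vu^{\tr}\sigma_0\) as in \eqref{eq:rank-one}, by
Corollary~\ref{cor:given}. Column \(j\) gives
\(\mathbf w\dd\lambda=\vF\,x^{-\theta_j}u_j\dd\sigma_0\). This is the required
form of \(\mathbf w\), and it shows that \(x^{-\theta_j}u_j(x)\) does not depend
on \(j\) on the infinite set \(\R_+\cap\supp\sigma_0\). Since \(\vu\) is TP, the
ratios \(u_{j+1}/u_j\), \(0\le j<p\), are strictly increasing. This gives
\eqref{eq:chamber}.
\end{proof}

\subsection{Higher-order three-term recurrences}

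Let \(a_n>0\) for \(n\ge0\), and define monic polynomials by
\begin{equation}\label{eq:star}
zQ_n(z)=Q_{n+1}(z)+a_{n-p}Q_{n-p}(z),
\qquad Q_0=1,\quad Q_{-1}=\cdots=Q_{-p}=0 .
\end{equation}
By rotational symmetry, \(Q_{(p+1)n+k}(z)=z^kP_n^{(k)}(z^{p+1})\) for
\(0\le k\le p\), with \(P_n^{(k)}\) monic of degree \(n\). The map
\(x=z^{p+1}\) carries the two stars of~\cite{AKS,DelvauxLopez} onto the two
half-lines. The next corollary gives the Nikishin structure studied in those
papers for arbitrary positive coefficients.

\begin{corollary}[Favard theorem for Nikishin systems on stars]\label{cor:star}
For every positive sequence \((a_n)\) there is a \(1\times p\) Nikishin system
\((\mu_0,\ldots,\mu_{p-1})\) such that, with \(\mu_{j+p}=x\mu_j\),
\begin{equation}\label{eq:star-orthogonality}
\int P_n^{(k)}\dd\mu_j=0,\qquad k\le j<k+n,\quad 0\le k\le p .
\end{equation}
Conversely, every \(1\times p\) Nikishin system satisfies
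\eqref{eq:star-orthogonality} for exactly one positive sequence \((a_n)\).
\end{corollary}

\begin{proof}
Take \(q=1\), \((U_1)_{n,n}=a_{(p+1)n}\), and \((L_k)_{n+1,n}=a_{(p+1)n+k}\). This
is a bijection between positive sequences and PBFs. For the columns
\(P^{(k)}=(P_n^{(k)})_{n\ge0}\), the recurrence \eqref{eq:star} reads
\(P^{(k-1)}=L_kP^{(k)}\) and \(xP^{(p)}=U_1P^{(0)}\). Hence
\(TP^{(0)}=xP^{(0)}\).

Let \(\MM\) be a \((1,p)\)-Hankel matrix with these Christoffel factors, and let
\(\chi=(1,x,x^2,\ldots)^{\tr}\). The column \(\LL\chi\) solves the same recurrence
as \(P^{(0)}\) and has the same first entry. So \(P^{(0)}=\LL\chi\), and then
\(P^{(k)}=\LL_{(0,k)}\chi\). When \(\MM\) is a moment matrix,
\eqref{eq:star-orthogonality} says that \(\LL_{(0,k)}\MM^{(0,k)}\) is upper
triangular, and this property characterizes \(\LL_{(0,k)}\). Both assertions now
follow from Theorem~\ref{thm:main}.
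\end{proof}

Additional constant or monomial terms in the Cauchy transforms, like those in
\eqref{eq:Nikishin}, were already observed in~\cite{DelvauxLopez} for periodic
coefficients that violate the ordering condition.

\subsection{An exact mixed Jacobi example}

The \(p=q=2\) example of~\cite{ManasHyper} has the power vector
\((x^{1/5},x^{2/5})\) and two weights on \((0,1)\) with Mellin transforms
\[
\frac1{s(s+\frac13)(s+1)},\qquad\frac1{s(s+\frac13)(s+\frac43)} .
\]
With \(y=x^{1/3}\), partial fractions show that these weights are
\[
\tfrac32(1-y)^2(2+y),\qquad\tfrac34(1-y)^2(3+2y+y^2).
\]
Their quotient is holomorphic and bounded in the cut plane, and it vanishes at
infinity. Its jump across the cut gives
\[
\frac{2(2+y)}{3+2y+y^2}
=\frac{\sqrt3}{\pi}\int_0^\infty
\frac{\eta(1+\eta)^2}{9+6\eta+\eta^2+2\eta^3+\eta^4}\,\frac{\mathrm dt}{x+t},
\qquad\eta=t^{1/3}.
\]
The density is positive, so this is \eqref{eq:Nikishin} with \(m=1\). By
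Corollary~\ref{cor:power}, the four bidiagonal factors are positive at every
order. By Theorem~\ref{thm:main}, they remain positive when Lebesgue measure on
\((0,1)\) is replaced by any positive measure on \((0,1)\) with infinite support
for which the moments are finite.

\section{Conclusions}

Positive bidiagonal factorizations, totally positive \((q,p)\)-Hankel matrices,
and mixed-type Nikishin systems on alternating half-lines describe the same
recurrence matrices. Away from the origin, the spectral data consist of a
scalar measure and two Nikishin vectors, which can be chosen independently of
one another subject to finiteness of the moments. Positivity of the factors
depends on the two vectors and not on the scalar measure.

Three questions are not settled here. When the moment problem is
indeterminate, Theorem~\ref{thm:main} gives one Nikishin solution, and we have
no criterion in terms of the factors for its uniqueness. There are
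semi-infinite banded totally positive matrices with no PBF~\cite{ManasBTP}, and
the theorem does not describe their spectral data. Finally, it does not
characterize the recurrence matrices of Nikishin systems whose even and odd
generating intervals cannot be separated by a single point.

\end{document}
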